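# Does a sensitivity analysis need a sharp null?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard sensitivity analysis for matched pairs with a binary outcome is Rosenbaum's binomial bound on McNemar's p-value. It is derived under the sharp null hypothesis that treatment affects nobody, but it is often read as evidence about the average effect. This article shows that the second reading is justified in finite samples. For every bound Γ on the hidden bias, every number of pairs and every one-sided level up to e⁻² ≈ 0.135, the unmodified procedure is a valid test of Neyman's weak null. Individual effects may vary arbitrarily, and the bias may depend on them. Such a guarantee was previously known only without hidden bias, or asymptotically. The proof writes the p-value in terms of exponential weights, cancels positive against negative effects, and applies a recent theorem of Vlassis and Thomas. It also gives finite-sample sensitivity intervals for the average effect and covers the sign test and the matched win ratio.

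## 1 Introduction

Matching removes differences in measured covariates, but two matched people may still have had different chances of being treated. A sensitivity analysis asks how large this difference must be to explain an observed association (Cornfield et al., 1959). For pairs with a binary outcome, Rosenbaum (1987) gave an answer that has become standard. Call a pair a *win* if only its treated member has the event, and a *loss* if only its control does. Suppose there are $W$ wins and $L$ losses, and the odds of treatment within a pair differ by a factor of at most Γ. Then the p-value of McNemar's (1947) test is at most

$$
p_\Gamma=\mathbb P\Big\{\mathrm{Bin}\Big(W+L,\frac{\Gamma}{1+\Gamma}\Big)\ge W\Big\}, \tag{1}
$$

where $W$ and $L$ are held at their observed values.

### 1.1 Sharp nulls vs. weak nulls

The derivation of (1) assumes Fisher's sharp null hypothesis of no effect on any unit. Neyman's weak null says only that the average effect in the study population is zero, or at most zero. It allows the treatment to cause some events and prevent others. Hidden bias may then favour treatment for precisely the units on which it acts.

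Several lines of work address this concern. Rosenbaum (2002a) developed sensitivity analyses for attributable effects when all effects have the same sign. Fogarty et al. (2017) allowed both signs and used integer programming to find the worst case of a normal approximation. Fogarty (2020) showed that the sensitivity analysis for the permutational t-test can fail under the weak null, and proposed a studentized analysis that is asymptotically valid. Fogarty (2023) studied more general matched designs.

Exact tests can be obtained by maximizing a p-value over all null tables of potential outcomes compatible with the data (Rigdon and Hudgens, 2015). The sharp null is one of these tables, so with the statistic $W-L$ the maximum is never smaller than (1). These results leave open whether (1) itself is valid under the weak null in finite samples.

### 1.2 Randomization vs. hidden bias

The closest result is due to Sudijono, Dobriban and Tchetgen Tchetgen (2026). They proved that McNemar's test is valid under the weak null in a paired *randomized* experiment, which is the case Γ = 1, at all levels up to 1/2. Their arguments use the symmetry of balanced assignment. For unbalanced exchangeable designs, they obtain validity after doubling the p-value.

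Hidden bias removes both symmetry and exchangeability. Each pair has its own unknown assignment probability, which may depend on its potential outcomes.

Our main result is that no correction is needed for any Γ, at any conventional level. The proof builds on three earlier ideas:

1. the asymmetric score of Fogarty (2020);
2. the grouping of pairs with offsetting effects, used at Γ = 1 by Sudijono et al. (2026);
3. the theorem of Vlassis and Thomas (2026) on a p-value proposed by Gaffke (2005).

The new step is to cancel the scores within each group and to show that this can only decrease a small p-value.

### 1.3 An overview of the article

Section 2 uses a classical study to show why the usual conditioning argument fails. Section 3 states the main theorem and the lemmas behind it. Section 4 derives sensitivity values and intervals, Section 5 gives further examples, and Section 6 discusses what remains open. Proofs are in the Appendix.

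**Notation.** We write $[n]=\{1,\dots,n\}$. The letters $E,E',E_0,E_1,\dots$ denote standard exponential variables, independent of each other and of the data. Likewise $G_r,G'_r,G''_r$ are independent gamma variables with shape $r$ and unit scale, and shape 0 gives the constant 0. For Γ ≥ 1, put

$$
\pi=\frac{\Gamma}{1+\Gamma},\qquad \delta=\frac1{1+\Gamma},\qquad \beta=\frac1\Gamma .
$$

Then $\pi\beta=1-\pi=\delta$ and $\delta<\beta\le2\delta\le1$.

## 2 An illustrative example: Smoking and lung cancer

### 2.1 The usual analysis

Hammond (1964) matched 36,975 heavy smokers to nonsmokers. In 122 pairs exactly one member died of lung cancer, and in 110 of these it was the smoker (see Rosenbaum, 2002b, Chapter 4). With $W=110$ and $L=12$, formula (1) gives:

| Γ | 4 | 5 | 6 |
|---|---|---|---|
| $p_\Gamma$ | 0.002 | 0.023 | 0.097 |

Under the sharp null, the set of discordant pairs does not depend on the treatment assignment. Each of them is a win with probability at most π, and this proves (1).

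### 2.2 Why conditioning fails

Under the weak null, the set of discordant pairs is random. Consider ℓ pairs that are wins under one assignment and ties under the other, together with ℓ pairs that are ties under one assignment and losses under the other. The effects sum to zero.

Let the bias favour the larger comparison in every pair. Then $W\sim\mathrm{Bin}(\ell,\pi)$ and $L\sim\mathrm{Bin}(\ell,1-\pi)$ are independent, and

$$
\mathbb P(W=w\mid W+L=n)\ \propto\ \binom{\ell}{w}\binom{\ell}{n-w}\Gamma^{2w}.
$$

As ℓ grows with $n$ fixed, this converges to a binomial distribution with odds Γ² in place of Γ. Given 122 discordant pairs, Hammond's split of 110 to 12 would therefore be typical at Γ = 3.

So (1) is not conditionally valid under the weak null. In this population, however, observing so few discordant pairs is very unlikely. Any proof of validity must weigh the different values of $W+L$ against each other.

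## 3 A general theory for paired comparisons

### 3.1 Potential outcomes and hidden bias

Consider $I$ pairs, and let $Z_i\in\{1,2\}$ indicate the treated member of pair $i$. Each pair has two *potential comparisons* $D_i(1),D_i(2)\in\{-1,0,1\}$, of which $D_i=D_i(Z_i)$ is observed. Let $W$ and $L$ count the pairs with $D_i=1$ and $D_i=-1$, respectively. Define the *effect* of pair $i$ and the *total effect* by

$$
e_i=D_i(1)+D_i(2),\qquad \Delta=\sum_{i=1}^I e_i .
$$

For binary potential outcomes $Y_{ij}(1),Y_{ij}(0)$, we take $D_i(1)=Y_{i1}(1)-Y_{i2}(0)$ and $D_i(2)=Y_{i2}(1)-Y_{i1}(0)$. Then

$$
\Delta=\sum_{i,j}\{Y_{ij}(1)-Y_{ij}(0)\},
$$

so $\Delta/(2I)$ is the sample average treatment effect.

All probabilities are conditional on the pairing, the covariates and the potential outcomes. Our only assumption is the model of Rosenbaum (1987).

**Assumption 1 (Bias at most Γ).** The assignments $Z_1,\dots,Z_I$ are independent, and $1-\pi\le\mathbb P(Z_i=1)\le\pi$ for every $i$.

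### 3.2 Tests of weak null hypotheses

For an integer $k$, let $H_k$ be the hypothesis $\Delta\le k$. Neyman's weak null is $H_0$.

**Definition 1.** The p-value for $H_k$ is

$$
p_{\Gamma,k}=\mathbb P\big\{\beta G_W\le G'_{L+1}+\operatorname{sgn}(k)\,\delta\,G''_{|k|}\ \big|\ W,L\big\}.
$$

The identity between binomial tails and beta distribution functions shows that $p_{\Gamma,0}$ is exactly the bound $p_\Gamma$ in (1).

**Theorem 1.** *Let Γ ≥ 1, and suppose that Assumption 1 and $H_k$ hold. Put $s_k=2$ for $k\ge0$ and $s_k=5/2$ for $k<0$. Then*

$$
\mathbb P\big(p_{\Gamma,k}\le\alpha\ \text{ and }\ \beta W-L-\delta k\ge s_k\big)\le\alpha\qquad\text{for all }\alpha\in[0,1], \tag{2}
$$

*and*

$$
\mathbb P(p_{\Gamma,k}\le\alpha)\le\alpha\qquad\text{for all }\alpha\in[0,e^{-s_k}]. \tag{3}
$$

*In particular, Rosenbaum's bound $p_\Gamma$ gives a valid test of Neyman's weak null at every level $\alpha\le e^{-2}$.*

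For $k=0$ the bound in (3) cannot be lowered. Take the sharp null, and let every discordant pair be a win with probability π. Then equality holds at each attainable value of $p_\Gamma$.

Some restriction on α is necessary for every Γ. If one pair is certain to be a win and another is certain to be a loss, then Δ = 0 while $p_\Gamma$ is the constant $1-\delta^2<1$.

### 3.3 Exponential weights

For a real vector $\mathbf a=(a_1,\dots,a_n)$, define

$$
K(\mathbf a)=\mathbb P\Big(\sum_{i=1}^n a_iE_i\le E_0\Big).
$$

This function is symmetric and nonincreasing in each entry, and zero entries do not affect it. It is Gaffke's (2005) statistic evaluated at $(1+a_1,\dots,1+a_n)$. We need the following case of a known result.

**Theorem 2 (Vlassis and Thomas, 2026).** *Let $\eta_1,\dots,\eta_n$ be independent, each taking finitely many values, with $\eta_i\ge-1$ and $\mathbb E\eta_i\le0$ for every $i$. Then $\mathbb P\{K(\boldsymbol\eta)\le\alpha\}\le\alpha$ for all $\alpha\in[0,1]$.*

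For completeness, Appendix F gives a version of their proof.

Give pair $i$ the *score* $\xi_i=\beta$, $0$ or $-1$ according as $D_i=1$, $0$ or $-1$. Up to scale, this is the score of Fogarty (2020). Append $|k|$ *artificial indices*, each with effect $e_i=-\operatorname{sgn}(k)$ and constant score $\xi_i=\delta e_i$. For the extended vector $\boldsymbol\xi$,

$$
p_{\Gamma,k}=K(\boldsymbol\xi),\qquad \sum_i\xi_i=\beta W-L-\delta k,\qquad \sum_i e_i=\Delta-k. \tag{4}
$$

There are six types of real pair. Assumption 1 gives the last column of the following table.

| $\{D_i(1),D_i(2)\}$ | $e_i$ | Values of $\xi_i$ | Upper bound on $\mathbb E\xi_i$ |
|---|---|---|---|
| $\{1,1\}$ | 2 | $\beta$ | $\beta\le2\delta$ |
| $\{1,0\}$ | 1 | $\beta,\ 0$ | $\pi\beta=\delta$ |
| $\{1,-1\}$ | 0 | $\beta,\ -1$ | $\pi\beta-(1-\pi)=0$ |
| $\{0,0\}$ | 0 | $0$ | $0$ |
| $\{0,-1\}$ | −1 | $0,\ -1$ | $-(1-\pi)=-\delta$ |
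| $\{-1,-1\}$ | −2 | $-1$ | $-1\le-2\delta$ |

Thus every index, real or artificial, satisfies

$$
\mathbb E\xi_i\le\delta e_i,\qquad \xi_i\ge0\ \text{ if }e_i>0,\qquad \xi_i\le0\ \text{ if }e_i<0. \tag{5}
$$

Under $H_k$, the means of the scores have a nonpositive sum. This is not enough for Theorem 2, whose conclusion can fail at arbitrarily small levels if only the sum is controlled. For example, let $\eta_2=-1$, and let $\eta_1$ equal $2/q-1$ with probability $q$ and $-1$ otherwise. The means sum to zero, but $K(\boldsymbol\eta)=q-q^2/4$ with probability $q$. We will therefore also use the sign information in (5).

### 3.4 Cancellation

**Definition 2.** A *cancellation* replaces a positive entry $u$ and a negative entry $-v$ of a vector by the single entry $u-v$, called its *remainder*.

A cancellation preserves the mean of $\sum_i a_iE_i$ and reduces its variance. It should therefore decrease a probability far enough into the tail. The next lemma says how far is enough.

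**Lemma 1.** *Suppose that all entries of $\mathbf a$ are at most β, and that $\mathbf a'$ is obtained by a cancellation with remainder $d$. If $\sum_i a_i\ge1+\beta-d$, then $K(\mathbf a')\le K(\mathbf a)$.*

The proof reduces the comparison to the location of a mode, a device used for sums of gamma variables by Bock et al. (1987). The next lemma shows that the condition on the sum holds whenever $K$ is small. It is a variant of Grünbaum's (1960) inequality.

**Lemma 2.** *For every $\mathbf a$, we have $K(\mathbf a)\ge\exp\{-\max(1,\sum_i a_i)\}$.*

### 3.5 Partitioning the pairs

It remains to decide which scores to cancel.

**Lemma 3.** *Any finite family of numbers in $\{0,\pm1,\pm2\}$ with nonpositive sum can be partitioned into nonpositive singletons and blocks of the forms*

$$
(1,-1),\qquad(2,-2),\qquad(1,-2),\qquad(1,1,-2),\qquad(2,-1,-1).
$$

We apply this lemma to the effects $e_i$. The resulting partition depends on unobserved potential outcomes, but not on the treatment assignment. Within each block, the scores can be reduced to one variable that is at least −1 and has nonpositive mean.

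Theorem 2 applies to the reduced vector $\boldsymbol\eta$. The analyst cannot compute $K(\boldsymbol\eta)$, but Lemmas 1 and 2 show that $K(\boldsymbol\eta)\le p_{\Gamma,k}$ whenever the latter is small. Appendix E gives the details.

## 4 Practical methods

### 4.1 Sensitivity values

The p-value $p_{\Gamma,k}$ is nondecreasing in $k$, because increasing $k$ adds a negative score or removes a positive one. It is also nondecreasing in Γ. For $k<0$, this follows because β and δ decrease with Γ. For $k\ge0$, the event in Definition 1 can be written as $G_W\le\Gamma G'_{L+1}+\pi G''_k$.

Applying Theorem 1 at the smallest true values of Γ and $k$ therefore gives a simultaneous statement.

**Corollary 1.** *Suppose that Assumption 1 holds with $\Gamma_0$, and let $\alpha\le e^{-2}$. With probability at least $1-\alpha$, we have $p_{\Gamma,k}>\alpha$ for all $\Gamma\ge\Gamma_0$ and all $k\ge\max(\Delta,0)$.*

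In particular, the largest Γ at which (1) rejects has the same interpretation for the weak null as for the sharp null. In Hammond's study, a nonpositive average effect is rejected at level 0.025 for any bias up to Γ = 5, however the individual effects vary.

### 4.2 Sensitivity intervals

For $0<\alpha<1$, let $\underline\Delta(W,L)$ be the smallest integer $k$ with $p_{\Gamma,k}>\alpha$. Assumption 1 is unchanged when all comparisons change sign. Two applications of Theorem 1 then give the following result.

**Corollary 2.** *Under Assumption 1, for $0<\alpha\le e^{-5/2}\approx0.082$,*

$$
\mathbb P\big\{\underline\Delta(W,L)\le\Delta\le-\underline\Delta(L,W)\big\}\ge1-2\alpha .
$$

Dividing by $2I$ gives an interval for the average effect. Its endpoints can be found by bisection. Each step evaluates the distribution function of a linear combination of at most three gamma variables (Imhof, 1961), and no search over potential outcomes is required.

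## 5 Examples of paired comparisons

### 5.1 The sign test and the win ratio

For ordinal or continuous outcomes, take $D_i(1)=\operatorname{sgn}\{Y_{i1}(1)-Y_{i2}(0)\}$ and define $D_i(2)$ likewise. More generally, any fixed rule declaring a win, loss or tie may be used, as in the matched win ratio of Pocock et al. (2012).

Then $\Delta/(2I)$ is the expected proportion of wins minus the expected proportion of losses in a randomized experiment on the same pairs. Theorem 1 shows that the usual sensitivity analysis for the sign test is valid for the hypothesis that this quantity is nonpositive. No additive effect is assumed.

### 5.2 Encouragement designs

Suppose that $Z_i$ assigns an encouragement to take treatment and that the outcome is binary. Under the exclusion restriction and in the absence of defiers, Δ is the sum of the treatment effects among compliers. Hence (1) is a valid test that their average effect is nonpositive, even when the encouragement is subject to bias Γ. No condition on the strength of the instrument is needed.

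## 6 Discussion

For matched pairs with binary outcomes, the classical sensitivity analysis does not need a sharp null. Heterogeneous effects invalidate its conditional derivation, as Section 2 shows, but its unconditional error rate remains controlled.

The result has three limits. First, for Γ > 1 we have not proved validity of the unmodified test at levels between $e^{-2}$ and 1/2, although (2) gives a valid test there after adding a condition on the counts. Second, the artificial scores add noise when $k\ne0$, and we do not claim that the intervals in Corollary 2 are the shortest possible.

Third, the proof uses the fact that a pair with a nonzero effect has a score of fixed sign. This fails for statistics that use the magnitudes of outcome differences, and for matched sets with several controls. Those settings will require a different argument.

## Appendix

### A Sums of exponential variables

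Let $T=\sum_j w_jE_j$ be a nonempty finite sum with nonzero coefficients. Write $F_T$ for its distribution function and $f_T$ for its density. Both are log-concave, since convolution and integration preserve log-concavity. If the coefficients have both signs, then $f_T$ is positive everywhere.

The characteristic function is $\varphi(t)=\prod_j(1-\mathrm iw_jt)^{-1}$. By Fourier inversion, $f_T$ is continuous when there are at least two terms. It has a bounded continuous derivative when there are at least three.

Write ∂ for differentiation. Differentiating the convolution with an exponential density gives, for any real $w$,

$$
F_T=(1+w\partial)F_{T+wE}. \tag{6}
$$

If $T$ has at least two terms, the same identity holds for the densities. In that case we also have

$$
(\mathbb ET-x)f_T(x)=\sum_j w_j^2\,f'_{T+w_jE}(x). \tag{7}
$$

Indeed, both sides are continuous and have Fourier transform $\sum_j -\mathrm itw_j^2\varphi(t)/(1-\mathrm iw_jt)$.

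**Lemma 4.** *Suppose that $T$ has at least two negative coefficients and that its largest coefficient $w$ is positive. If $\mathbb ET\ge w$, then $f_T'(0)\ge0$.*

*Proof.* Remove one term with coefficient $w$, and call the remaining sum $U$. It has at least two negative coefficients. Since $\mathbb EU\ge0$, it also has a positive one, so all densities below are positive everywhere. By (7) at $x=0$, some coefficient $c$ of $U$ satisfies $f'_{U+cE}(0)\ge0$.

If a density is nondecreasing on $(-\infty,0]$, it stays so after an independent nonnegative variable is added. We use this observation in two cases.

Suppose first that $c>0$. By log-concavity, $f_{U+cE}$ is nondecreasing on $(-\infty,0]$. Since $c\le w$, the variable $wE$ has the law of $cE+BwE'$, where $B$ is an independent Bernoulli variable with mean $1-c/w$. This can be checked from the characteristic functions. Hence $T$ has the law of $U+cE$ plus an independent nonnegative variable, and the claim follows.

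Suppose next that $c<0$. By (6),

$$
f_U(0)\le f_{U+cE}(0)=\mathbb Ef_U(|c|E).
$$

If $f_U$ were not nondecreasing on $(-\infty,0]$, log-concavity would make it strictly decreasing on $[0,\infty)$, contradicting this inequality. So $f_U$ is nondecreasing on $(-\infty,0]$. The claim follows because $T$ has the law of $U+wE$. ∎

### B Proof of Lemma 1

Let $u$ and $-v$ be the cancelled entries, so that $d=u-v$. Put

$$
V=\sum_i a_iE_i-E_0,\qquad V'=\sum_i a'_iE_i-E_0,\qquad T=V+dE .
$$

The coefficients of $T$ include $u$, $-v$ and $-1$, so $F_T$ is twice continuously differentiable. By (6),

$$
F_V=(1+d\partial)F_T,\qquad F_{V'}=(1+u\partial)(1-v\partial)F_T=(1+d\partial-uv\,\partial^2)F_T .
$$

Evaluating at zero gives

$$
K(\mathbf a)-K(\mathbf a')=uv\,f_T'(0).
$$

Every coefficient of $T$ is at most β, because $d<u\le\beta$. Also $\mathbb ET=\sum_i a_i-1+d\ge\beta$. Lemma 4 now gives $f_T'(0)\ge0$. ∎

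### C Proof of Lemma 2

Let $V=\sum_i a_iE_i-E_0$ and $t=\max(\mathbb EV,0)$. The variable $F_V(V)$ is uniform and $\log F_V$ is concave. Jensen's inequality therefore gives

$$
\log F_V(t)\ge\log F_V(\mathbb EV)\ge\mathbb E\log F_V(V)=-1 .
$$

By the memoryless property of $E_0$,

$$
K(\mathbf a)\ge\mathbb P(V\le0,\ E_0>t)=e^{-t}F_V(t)\ge e^{-t-1}.
$$

Finally, $t+1=\max(1,\sum_i a_i)$. ∎

### D Proof of Lemma 3

Removing a block with sum zero leaves the total nonpositive.

While a 2 remains, remove it together with a −2 if one is available. Otherwise at least two −1's remain, and we remove a block $(2,-1,-1)$.

Next, remove blocks $(1,-1)$ for as long as possible. If any 1's remain, then all remaining negative numbers equal −2, and there are at least half as many of these as there are 1's. Remove blocks $(1,1,-2)$, followed by at most one block $(1,-2)$. Every number left is nonpositive. ∎

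### E Proof of Theorem 1

By (4) and $H_k$, the effects of the real and artificial indices have nonpositive sum. Fix a partition as in Lemma 3. It does not depend on the treatment assignment.

Every positive score is at least $\gamma$, where $\gamma=\beta$ if $k\ge0$ and $\gamma=\delta$ if $k<0$. For each block $B$, we construct a function $\eta_B$ of its scores with two properties:

- **(a)** $\eta_B\ge-1$ and $\mathbb E\eta_B\le0$.
- **(b)** Ignoring zero entries, $\eta_B$ is obtained from the scores of $B$ by cancellations with remainders at least $\gamma-1$, and by raising negative entries to zero.

*Case 1: $B$ is not of the form $(2,-1,-1)$.* Let $\eta_B=\sum_{i\in B}\xi_i$. By (5), its mean is nonpositive and at most one summand is negative. This proves (a).

For (b), there is nothing to do for a singleton, or when no score is negative. Otherwise, cancel the negative score against the positive scores in turn. Two positive scores occur only in a block $(1,1,-2)$, whose negative score is −1. There the first remainder is at most $\beta-1\le0$, so it is either zero or can be cancelled against the second positive score. Every remainder is at least $\gamma-1$.

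*Case 2: $B$ has the form $(2,-1,-1)$, and both negative indices are artificial.* The scores are $\beta,-\delta,-\delta$. Two cancellations give the remainders $\beta-\delta>0$ and

$$
\eta_B=\beta-2\delta\in[\beta-1,0].
$$

Both properties hold.

*Case 3: $B$ has the form $(2,-1,-1)$, and one negative index $i$ is a real pair.* Let $j$ be the other negative index. The scores are $\beta,\xi_i,\xi_j$, with $\xi_i\in\{0,-1\}$. Put

$$
\eta_B=\beta\,\mathbf 1\{\xi_i=0\}+\xi_j .
$$

Then $\eta_B\ge-1$ and $\mathbb E\eta_B\le\beta\pi-\delta=0$, which proves (a).

If $\xi_i=0$, cancel β against $\xi_j$ when the latter is nonzero. If $\xi_i=-1$, cancel β against $\xi_i$ and raise the remainder $\beta-1\le0$ to zero. Every remainder is at least $\beta-1$, which proves (b).

Let $\boldsymbol\eta=(\eta_B)_B$. Its entries are independent, because they depend on disjoint, nonrandom sets of assignments. By (a) and Theorem 2,

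$$
\mathbb P\{K(\boldsymbol\eta)\le\alpha\}\le\alpha\qquad\text{for all }\alpha\in[0,1]. \tag{8}
$$

Now fix an assignment with $\sum_i\xi_i\ge s_k$, and perform the operations in (b) block by block. All entries remain at most β, and their sum never decreases. Since $\beta-\delta\le1/2$, every remainder $d$ satisfies

$$
1+\beta-d\le2+\beta-\gamma\le s_k .
$$

By Lemma 1, no cancellation increases $K$. Raising an entry does not increase $K$ either. Hence

$$
K(\boldsymbol\eta)\le K(\boldsymbol\xi)=p_{\Gamma,k}\qquad\text{whenever }\sum_i\xi_i\ge s_k .
$$

Together with (4) and (8), this proves (2).

If $p_{\Gamma,k}\le\alpha\le e^{-s_k}$, then Lemma 2 and $s_k>1$ give $\sum_i\xi_i\ge s_k$. So (3) follows from (2). ∎

### F Proof of Theorem 2

The argument by insertion into chains is due to Vlassis and Thomas (2026).

*Reduction.* Since $K$ is nonincreasing, we may add nonnegative constants to make all means zero. A finitely supported law with mean zero is a mixture of the point mass at zero and mean-zero laws on two points of its support. Condition on the mixture components and discard the zeros.

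We may thus assume that $\eta_i\in\{b_i,-g_i\}$, where $b_i>0$ and $\mathbb P(\eta_i=b_i)=g_i/(b_i+g_i)$. Order the indices so that $1\ge g_1\ge\dots\ge g_n>0$.

For $C\subseteq[m]$, let $K_m(C)$ be the value of $K$ on the first $m$ coordinates when exactly those in $C$ are positive. To a maximal chain $\emptyset=C_0\subset\dots\subset C_m=[m]$, attach the probability measure ν determined by

$$
\nu\{C_j,\dots,C_m\}=K_m(C_j).
$$

By construction, $\nu\{K_m\le\alpha\}\le\alpha$. The indicator of this event is increasing under inclusion, so it suffices to prove the following claim.

*Claim.* For every increasing function $h$ on subsets of $[m]$, some maximal chain satisfies

$$
\mathbb E\,h(\{i\le m:\eta_i>0\})\le\int h\,d\nu .
$$

*Induction.* The case $m=0$ is trivial. For $m\ge1$, put $b=b_m$, $g=g_m$ and $\rho=g/(b+g)$. Apply the induction hypothesis to $(1-\rho)h(C)+\rho h(C\cup\{m\})$, obtaining a chain $C_0,\dots,C_{m-1}$. For $j<m$, define

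$$
P_j=K_{m-1}(C_j),\quad A_j=K_m(C_j),\quad B_j=K_m(C_j\cup\{m\}),\quad \theta_j=\frac{P_j-B_j}{A_j-B_j}.
$$

Here $B_j<P_j\le A_j$ and $\theta_0=1$. Put $P_m=B_m=\theta_m=0$. We show below that, for $0\le j<m$,

$$
\theta_{j+1}\le\theta_j,\qquad (B_j-B_{j+1})(1-\theta_{j+1})\ge\rho\,(P_j-P_{j+1}). \tag{9}
$$

Given (9), choose a random index $J$ with $\mathbb P(J\ge j)=\theta_j$, and form the chain

$$
C_0,\ \dots,\ C_J,\ C_J\cup\{m\},\ \dots,\ C_{m-1}\cup\{m\}.
$$

Average its measure over $J$. The sets $C_l$ and $C_l\cup\{m\}$ with $l\ge j$ receive total mass $\theta_jA_j+(1-\theta_j)B_j=P_j$. So $C_j$ and $C_j\cup\{m\}$ together receive $P_j-P_{j+1}$.

The larger of these two sets receives $(B_j-B_{j+1})(1-\theta_{j+1})$, which by (9) is at least a fraction ρ of that total. Since $h$ is increasing, the average of $\int h\,d\nu$ is at least

$$
\sum_j(P_j-P_{j+1})\big\{(1-\rho)h(C_j)+\rho h(C_j\cup\{m\})\big\}.
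$$

By the choice of $C_0,\dots,C_{m-1}$, this is at least the expectation in the claim. Some value of $J$ therefore gives the required chain.

*Proof of (9).* Suppose first that $j=m-1$. The first inequality is trivial. All entries corresponding to $C_j$ are positive, so $P_j=\prod_{i<m}(1+b_i)^{-1}$ and $B_j=P_j/(1+b)$. This is at least $\rho P_j$ because $g\le1$.

Now let $j<m-1$, and write $C_{j+1}=C_j\cup\{r\}$. Let $U_j$ be the exponential sum, including $-E_0$, for which $P_j=F_{U_j}(0)$. Put $T=U_j+b_rE'$, which has the same law as $U_{j+1}-g_rE'$. Define

$$
u(w)=f_{T+wE}(0),\qquad \lambda(w)=f'_{T+wE}(0)/u(w),\qquad \lambda_+=\lambda(b),\qquad \lambda_-=\lambda(-g).
$$

The number $\lambda_+$ is a weighted average of $(\log f_T)'$ over the negative half-line, and $\lambda_-$ is a weighted average over the positive half-line. Log-concavity gives $\lambda_+\ge\lambda_-$.

Repeated use of (6) gives

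$$
P_j-P_{j+1}=(b_r+g_r)u(0),\qquad B_j-B_{j+1}=(b_r+g_r)u(b),\qquad u(0)=u(w)\{1+w\lambda(w)\}.
$$

It also gives $P_l-B_l=b f_{U_l+bE}(0)$ and $A_l-P_l=g f_{U_l-gE}(0)$ for $l=j,j+1$. Expressing these densities through $T$ yields

$$
\frac{1-\theta_j}{\theta_j}=\frac{g\,u(-g)(1+b_r\lambda_-)}{b\,u(b)(1+b_r\lambda_+)},\qquad
\frac{1-\theta_{j+1}}{\theta_{j+1}}=\frac{g\,u(-g)(1-g_r\lambda_-)}{b\,u(b)(1-g_r\lambda_+)} .
$$

Both denominators and the second numerator are positive, being positive multiples of densities of sums with coefficients of both signs.

Since $\lambda_+\ge\lambda_-$, the first ratio is at most $g\,u(-g)/\{b\,u(b)\}$ and the second is at least this number. Thus $\theta_{j+1}\le\theta_j$.

The second inequality in (9) reads $(1+b\lambda_+)/(1-\theta_{j+1})\le1+b/g$. Substituting the expressions above reduces it to

$$
(1-g\lambda_-)(1-g_r\lambda_+)\le(1-g\lambda_+)(1-g_r\lambda_-).
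$$

The right side minus the left side equals $(g_r-g)(\lambda_+-\lambda_-)$, which is nonnegative because $r<m$. ∎
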